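\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{lem}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\title{Lipschitz transport onto bounded perturbations:\\
one extra dimension is necessary and sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A probability measure $e^{-V}\gamma_d$, where $\gamma_d$ is the standard
Gaussian measure and $V$ is bounded, inherits the main functional
inequalities of $\gamma_d$. Neeman asked whether it is a Lipschitz image of
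$\gamma_d$, with a constant controlled by $\|V\|_\infty$. We show that the
answer is negative in every dimension $d\ge2$: for some smooth $V$ of
arbitrarily small supremum norm, there is no Lipschitz map at all. We then
prove that every such measure is a Lipschitz image of $\gamma_{d+1}$, with a
constant depending only on $d$ and $\|V\|_\infty$. Finally, for densities
bounded above and below on the $d$-dimensional cube, we find how much
smoothness a $k$-dimensional uniform source can guarantee. The critical
H\"older exponent is $k/d$.
\end{abstract}

\section{Introduction}

Many distributions are best understood as images of a simple one. If a
random vector can be written as $g(Z)$, with $Z$ Gaussian and $g$ Lipschitz,
then concentration, isoperimetric and logarithmic Sobolev inequalities pass
from $Z$ to $g(Z)$. The same representation is the basis of generative
modeling, where $g$ is called the generator and $Z$ the latent variable. In
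both subjects one would like to know which distributions have such a
generator.

A basic test case is that of a distribution whose density, relative to a
Gaussian or uniform reference, stays between two positive constants. For such
a target we look for a generator with three properties.
\begin{itemize}[leftmargin=0.7in]\itemsep=2pt
\item[{\bf[R1]}] \emph{Its output has exactly the target distribution.}
\item[{\bf[R2]}] \emph{It is globally Lipschitz.}
\item[{\bf[R3]}] \emph{Its Lipschitz constant does not involve any derivative
or modulus of continuity of the density.}
\end{itemize}
There is good reason to hope for all three. The inequalities just mentioned
survive a bounded change of density, so they cannot exclude such a generator.
Moreover, on the real line the monotone rearrangement provides one.

We show that in higher dimensions everything depends on the dimension of the
latent variable. If it equals the dimension of the target, then {\bf R1} and
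{\bf R2} are already incompatible. If it is larger by one, then all three
properties can be achieved. Further latent coordinates make the generator
smoother, although the density remains merely measurable.

We write $\gamma_d$ for the standard Gaussian measure on $\R^d$, $\varphi$ for
its density and $\cU_d$ for the uniform distribution on $[0,1]^d$. Lebesgue
measure is denoted by $\lambda$, the volume of a set $E$ by $|E|$, and the
vector $(1,\dots,1)$ by $\one$. Boxes and cubes have sides parallel to the
axes. The image of a measure $P$ under a map $g$ is $g\sharp P$. For $\beta>0$
and $m=\lceil\beta\rceil-1$, the norm $\|g\|_{\cH^\beta}$ is the largest of the
supremum norms of the derivatives of $g$ of order at most $m$ and of the
$(\beta-m)$-H\"older constants of those of order $m$. Thus $\cH^1$ consists of
the bounded Lipschitz maps.

Section~\ref{sec:2} reviews earlier results and Section~\ref{sec:3} formulates
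the problem. Section~\ref{sec:4} treats the cube, where the mechanism is
easiest to see. The Gaussian theorems and the smoothness threshold appear in
Section~\ref{sec:5}. Section~\ref{sec:6} lists what remains open, and
Section~\ref{sec:7} contains the proofs.

\section{Related work (and contributions)}\label{sec:2}

\citet{caffarelli} proved that the Brenier map from $\gamma_d$ to
$e^{-V}\gamma_d$ is a contraction when $V$ is convex. \citet{cfj} obtained
Lipschitz bounds for compactly supported semiconvex perturbations. Much of the
later progress uses the heat flow map of \citet{km}. It is Lipschitz whenever
$V$ is \citep{fms}; see \citet{bp,ce} for extensions and \citet{gwozdz} for the
Brenier map under first-order assumptions. The idea that the source may be
larger than the target space is put forward by \citet{ms}, who transport the
Wiener measure.

Bounded perturbations preserve the logarithmic Sobolev inequality \citep{hs}
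and the Gaussian isoperimetric inequality \citep{bobkov}, up to constants.
Bobkov also showed that they are Lipschitz images of $\gamma_1$ when $d=1$. In
any dimension, \citet{neeman} found a map with Lipschitz constant
$2(2\Lambda)^{e^c}$, provided that $\sup V-\inf V\le c$ and
$\nabla^2V\succeq-\Lambda I$ with $\Lambda\ge1$. For the Brenier map, a bound
on $V$ alone is known to be insufficient \citep{cfj}. In the last section of
his paper, Neeman leaves open whether some other map pushes $\gamma_d$ onto
$e^{-V}\gamma_d$ with a Lipschitz constant depending only on $\|V\|_\infty$.

A second line of work concerns the prescribed Jacobian equation. \citet{bk}
and \citet{mcmullen} constructed densities close to one that are not Jacobians
of bi-Lipschitz maps. \citet{dkk} extended the obstruction to a class of maps
with finitely many sheets, and \citet{takac} to sums of Jacobians. These
results do not answer Neeman's question directly. A Lipschitz transport of
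$\gamma_d$ may cover each target region infinitely many times, and its remote
sheets may be arbitrarily degenerate, because they carry so little mass. Our
negative result comes from showing that, along suitable small cubes going to
infinity, only boundedly many sheets matter.

Our positive results use singular maps of the kind introduced by
\citet{whitney} and \citet{kaufman}, and developed by \citet{bates}, whose
critical sets have large images. \citet{abc} showed that for a real function
on the plane, Lebesgue measure on the critical set can even have a nonzero
absolutely continuous image. H\"older surjections $[0,1]^k\to[0,1]^d$ with the
sharp exponent $k/d$, for $k<d$, were recently built by \citet{badger} and
\citet{shchepin}. Our task is to prescribe the whole image measure, including
the part coming from outside the critical set. We balance masses box by box,
as \citet{ry} and \citet{mcmullen} do in equal dimensions to obtain H\"older
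maps. To our knowledge, no Lipschitz generator was previously known for
general bounded perturbations in dimension $d\ge2$, from a source of any
dimension.

\section{Problem statement}\label{sec:3}

Given a probability measure $P^*$ on $\R^d$, a \emph{Gaussian generator with
latent dimension $k$} is a map $g:\R^k\to\R^d$ such that
\begin{equation}\label{eq:gen}
g\sharp\gamma_k=P^*.
\end{equation}
We do not require $g$ to be injective, monotone or optimal for a transport
cost. The targets of interest are described by one parameter $\kappa\ge1$.

\medskip\noindent
\textbf{Assumption A:} The probability measure $P^*$ equals $e^{-V}\gamma_d$ for
a Borel function $V$ with $\|V\|_\infty\le\log\kappa$.
\medskip

Let $k^*(d)$ be the least $k$ such that, for every $\kappa$, every such $P^*$
has a Lipschitz solution of \eqref{eq:gen}. A Lipschitz image of $\R^k$ is
Lebesgue null when $k<d$, so $k^*(d)\ge d$. A positive answer to Neeman's
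question would give $k^*(d)=d$. It is not clear a priori that $k^*(d)$ is
finite.

The problem has a compact counterpart. Let $\cP_d(\kappa)$ be the set of
probability measures on $[0,1]^d$ whose density takes values in
$[1/\kappa,\kappa]$. For $P^*\in\cP_d(\kappa)$, we seek a map
$g:[0,1]^k\to[0,1]^d$, as regular as possible, with $g\sharp\,\cU_k=P^*$.

\section{Warming up: Lipschitz generators on the cube}\label{sec:4}

We begin with the compact problem, in which tails play no role.

\begin{theorem}\label{thm:cube}
Let $d\ge1$ and $\kappa>1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is $L=L(d,\kappa)$ such that every $P^*\in\cP_d(\kappa)$ equals
$g\sharp\,\cU_{d+1}$ for an $L$-Lipschitz map $g:[0,1]^{d+1}\to[0,1]^d$.
\item If $d\ge2$, some $P^*\in\cP_d(\kappa)$ is not the image of $\cU_d$ under
any Lipschitz map.
\end{enumerate}
\end{theorem}

Part (b), proved in Section~\ref{ssec:jac}, is a variant of the known
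obstructions for Jacobians. Part (a) is proved in Sections~\ref{ssec:rec}
and~\ref{ssec:lip}, along the following lines. We cut the latent cube in
halves, cut the target cube into two boxes of the corresponding masses, and
repeat. After $n$ steps, latent boxes of size $2^{-n/(d+1)}$ are paired with
target boxes of size $2^{-n/d}$. To make this assignment continuous, we
interpolate in a collar of relative width $\eps_n$ inside each latent box. The
gradient there is of order
\[
\eps_n^{-1}\,2^{-n/d}\,2^{n/(d+1)}=\eps_n^{-1}\,2^{-n/(d(d+1))}.
\]
The extra dimension thus allows both the widths and the gradients to be
summable. The collars carry mass of their own. We arrange for its image to have
density $O(\eps_n)$ and subtract it from the target before making the next cut.
The lower bound on the density keeps the remainder positive.

The resulting map is far from a submersion. Most of the latent mass lies in a
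Cantor set of positive volume, on which the derivative vanishes almost
everywhere. All the fine structure of the density is produced on that set.
This is why obstructions based on Jacobians do not apply.

\section{Main results for Gaussian sources and for smoother generators}
\label{sec:5}

Theorem~\ref{thm:cube} raises three questions.
\begin{itemize}[leftmargin=0.7in]\itemsep=2pt
\item[{\bf[Q1]}] \emph{Can the unbounded support of $\gamma_d$ take the place of
the extra dimension?}
\item[{\bf[Q2]}] \emph{Does one extra dimension suffice for targets with
Gaussian tails?}
\item[{\bf[Q3]}] \emph{How smooth can the generator be made with $k$ latent
coordinates?}
\end{itemize}
The answer to the first one is negative, which settles Neeman's question.

\begin{theorem}\label{thm:neg}
For every $d\ge2$ and $\kappa>1$, there is a measure $P^*=e^{-V}\gamma_d$
satisfying Assumption~A, with $V\in C^\infty(\R^d)$, such that no Lipschitz map
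$g:\R^d\to\R^d$ satisfies $g\sharp\gamma_d=P^*$.
\end{theorem}

The failure is not a high-dimensional effect. It occurs in the plane, for
arbitrarily small perturbations, and even if the Lipschitz constant is allowed
to depend on $V$ in any way. The second question has a positive answer.

\begin{theorem}\label{thm:pos}
For every $d\ge1$ and $\kappa\ge1$ there is $L=L(d,\kappa)$ such that every
$P^*$ satisfying Assumption~A equals $g\sharp\gamma_{d+1}$ for an $L$-Lipschitz
map $g:\R^{d+1}\to\R^d$.
\end{theorem}

Together, the two theorems give
\[
k^*(d)=d+1\qquad\text{for every } d\ge2,
\]
whereas $k^*(1)=1$ by Bobkov's result. A perturbation of a generated measure
can be pulled back to the latent space. This yields a Holley--Stroock principle
for generators, whose constant does not depend on the ambient space.

\begin{cor}\label{cor}
Let $h$ be an $M$-Lipschitz map from $\R^d$ to a metric space $E$. Let
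$P^*=e^{-V}(h\sharp\gamma_d)$ be a probability measure on $E$, with $V$ Borel and
$\|V\|_\infty\le\log\kappa$. Then $P^*$ is the image of $\gamma_{d+1}$ under an
$L(d,\kappa)M$-Lipschitz map.
\end{cor}

Indeed, $P^*=h\sharp(e^{-V\circ h}\gamma_d)$, and Theorem~\ref{thm:pos} applies to
the measure in parentheses. We turn to the third question, which we answer on
the cube.

\begin{theorem}\label{thm:smooth}
Let $k,d\ge1$ and $\kappa>1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $0<\beta<k/d$, every $P^*\in\cP_d(\kappa)$ equals $g\sharp\,\cU_k$ for a
map $g:[0,1]^k\to[0,1]^d$ with $\|g\|_{\cH^\beta}\le L(k,d,\beta,\kappa)$.
\item Some $P^*\in\cP_d(\kappa)$ is not the image of $\cU_k$ under any map of
class $\cH^\beta$ with $\beta>k/d$.
\end{enumerate}
\end{theorem}

In particular, the generator of Theorem~\ref{thm:cube}(a) can be taken
continuously differentiable. Any finite number of derivatives can be obtained
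by increasing $k$. From a statistical viewpoint, assuming a $\beta$-smooth
generator with latent dimension $k>\beta d$ implies no regularity of a
$d$-dimensional density, not even continuity.

\section{Conclusion and outlook}\label{sec:6}

For $d\ge2$, bounded perturbations of $\gamma_d$ need not be Lipschitz images of
$\gamma_d$, but they are always Lipschitz images of $\gamma_{d+1}$. The same holds
on the cube, where the smoothness that can be guaranteed is governed by the
ratio of the latent and target dimensions.

Two questions are left open. First, the constant of Theorem~\ref{thm:pos}
depends on $d$, and we have not tried to find its optimal growth. The theorem
therefore does not recover the dimension-free constants of the classical
perturbation lemmas. Second, Theorem~\ref{thm:smooth} does not cover the
exponent $\beta=k/d$ itself. It is not attained when $k=d\ge2$, by
Theorem~\ref{thm:cube}(b), and we do not know the answer for general $k$ and $d$.

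\section{Proofs}\label{sec:7}

We first give the recursion on which all the positive results rest, and then
prove the theorems in order. The letters $c$ and $C$ denote positive constants
that may change from line to line. Unless stated otherwise, they depend only on
$k,d,\beta,\kappa$. They never depend on the parameter $\eps$ introduced next.

\subsection{A recursive construction}\label{ssec:rec}

Fix $k,d\ge1$, $\beta>0$ and $\kappa\ge1$. For parameters $\sigma,\eps\in(0,1)$
and $n\ge0$, put
\[
\ell_n=2^{-n/k},\qquad r_n=2^{-n/d},\qquad s_n=\frac{r_n}{8\kappa^6},\qquad
\eps_n=\eps2^{-\sigma n}.
\]
We always take $\eps$ so small that $k\sum_n\eps_n\le1/2$.

We define boxes in $[0,1]^k$, called \emph{cells}, each with a \emph{core}. The
only cell of generation $0$ is $[0,1]^k$, which is its own core. The cells of
generation $n\ge1$ are obtained by halving each core of generation $n-1$ along
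the coordinate $n$ modulo $k$. The core $Q^-$ of such a cell $Q$ is its
concentric copy scaled by $1-\eps_n$, and its \emph{collar} is $Q\setminus Q^-$.
We denote the parent of $Q$ by $Q'$. In generation $n$, the sides of a cell lie
in $[\ell_n/4,2\ell_n]$, and all cores have the same volume, which lies in
$[2^{-n-1},2^{-n}]$.

Suppose that each cell is equipped with a continuous map $w_Q:Q\to[0,1]^d$.
Suppose also that each cell of generation $n\ge1$ has a continuous cutoff
$\chi_Q:\R^k\to[0,1]$, equal to $1$ on $Q^-$ and to $0$ outside $Q$. For
$v\in\R^d$, define on $Q$
\[
\Delta_{Q,v}=\chi_Q\,(v+s_nw_Q-s_{n-1}w_{Q'}),\qquad
F_{Q,v}=s_{n-1}w_{Q'}+\Delta_{Q,v},
\]
and extend $\Delta_{Q,v}$ by zero to $\R^k$. We need two properties.
\begin{itemize}[leftmargin=0.6in]
\item[(S1)] The map $w_{[0,1]^k}$ is of class $\cH^\beta$ and, for every $A>0$,
\[
\sum_{n\ge1}\sup\big\{\|\Delta_{Q,v}\|_{\cH^\beta}:\ Q\text{ of generation }n,\
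|v|\le Ar_n\big\}<\infty .
\]
\item[(S2)] There are $\delta_n\ge0$ with $\sum_{n\ge1}\delta_n\le1/(4\kappa^2)$
such that $F_{Q,v}\sharp(\lambda|_{Q\setminus Q^-})\le\delta_n\lambda$ for every
cell $Q$ of generation $n\ge1$ and every $v\in[-1,1]^d$.
\end{itemize}

\begin{lem}\label{lem:rec}
Assume \textup{(S1)} and \textup{(S2)}. For all $P\in\cP_k(\kappa)$ and
$\mu\in\cP_d(\kappa)$ there is $g:[0,1]^k\to[0,1]^d$ with $g\sharp P=\mu$, whose
$\cH^\beta$ norm is bounded independently of $P$ and $\mu$. On the boundary of
$[0,1]^k$ it coincides with $g_0=\frac{1-s_0}2\one+s_0w_{[0,1]^k}$.
\end{lem}

\begin{proof}
Let $\theta=1/(4\kappa^4)$. We construct maps $g_n:[0,1]^k\to[0,1]^d$ and, for
each cell $Q$ of generation $n$, a box $R_Q\subset[0,1]^d$, a point $p_Q$ and a
measure $\mu_Q$ on $R_Q$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\mu_Q$ has mass $P(Q^-)$, and its density on $R_Q$ lies between
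$1/\kappa-2\kappa\sum_{1\le j\le n}\delta_j$ and $\kappa$.
\item The shortest side of $R_Q$ is at least $\theta$ times the longest.
\item $p_Q+[0,s_n]^d\subset R_Q$, and $g_n=p_Q+s_nw_Q$ on $Q^-$.
\item $\mu=\sum_Q\mu_Q+g_n\sharp(P|_{\Omega_n})$, where $\Omega_n$ is the
complement of the cores of generation $n$.
\end{enumerate}
For $n=0$, take $R_Q=[0,1]^d$, $\mu_Q=\mu$ and the map $g_0$ of the statement.

Assume that generation $n$ has been built, and let $Q$ be one of its cells, with
children $Q_0,Q_1$. The lower bound in (i) is at least $1/(2\kappa)$, so
$2^{-n}/(2\kappa^2)\le|R_Q|\le2\kappa^22^{-n}$. By (ii), the longest side $D$ of
$R_Q$ satisfies
\begin{equation}\label{eq:size}
s_n\le\theta D\le2\kappa^2r_n .
\end{equation}
Hence we can place cubes $p_{Q_0}+[0,s_{n+1}]^d$ and $p_{Q_1}+[0,s_{n+1}]^d$ in
the lowest and in the highest corner of $R_Q$. Set $v_i=p_{Q_i}-p_Q$. We obtain
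$g_{n+1}$ from $g_n$ by adding $\Delta_{Q_0,v_0}+\Delta_{Q_1,v_1}$ for every $Q$.
On $Q_i$ this gives
\[
g_{n+1}=p_Q+F_{Q_i,v_i}
=(1-\chi_{Q_i})(p_Q+s_nw_Q)+\chi_{Q_i}(p_{Q_i}+s_{n+1}w_{Q_i})\in R_Q .
\]

Let $\eta$ be the image under $g_{n+1}$ of the restriction of $P$ to the collars
of $Q_0$ and $Q_1$. It is carried by $R_Q$, and
$\eta\le2\kappa\delta_{n+1}\lambda$ by (S2). Thus $\mu_Q-\eta$ satisfies the
density bounds of (i) for generation $n+1$ and has mass $P(Q_0^-)+P(Q_1^-)$. Cut
$R_Q$ orthogonally to its longest side into a lower box $R_{Q_0}$ and an upper
box $R_{Q_1}$ with $(\mu_Q-\eta)(R_{Q_i})=P(Q_i^-)$. Let $\mu_{Q_i}$ be the
restriction of $\mu_Q-\eta$ to $R_{Q_i}$. Then (i) and (iv) hold.

The two cores have equal volumes, so each $P(Q_i^-)$ is at least a fraction
$1/(2\kappa^2)$ of their sum. Therefore
\[
\kappa|R_{Q_i}|\ge P(Q_i^-)\ge\frac1{2\kappa^2}\cdot\frac{|R_Q|}{2\kappa},
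\qquad\text{that is,}\qquad |R_{Q_i}|\ge\theta|R_Q| .
\]
All sides of $R_{Q_i}$ thus lie in $[\theta D,D]$, which gives (ii). By
\eqref{eq:size}, each $R_{Q_i}$ contains its corner cube, which gives (iii).

It remains to pass to the limit. We have $|v_i|\le Cr_{n+1}$. The summands of
$g_{n+1}-g_n$ are supported in cells with disjoint interiors, so the norm of
their sum is at most twice the largest of their norms. By (S1), $g_n$ converges
in $\cH^\beta$ to a map $g$ whose norm is bounded independently of $P$ and $\mu$.
All the corrections vanish on the boundary of $[0,1]^k$. Finally, for a
$1$-Lipschitz function $f$, properties (i), (iii) and (iv) give
\[
\Big|\int f\,d\mu-\int f\circ g_n\,dP\Big|
\le\sum_QP(Q^-)\operatorname{diam}R_Q\le Cr_n .
\]
Hence $g\sharp P=\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cube}(a)}\label{ssec:lip}

Take $k=d+1$, $\beta=1$ and $\sigma=1/(2d(d+1))$. For a cell $Q$ of generation
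$n$, let $t_j=t_j(u_j)$, $j\le k$, be the increasing affine coordinates in which
$Q$ becomes $[0,1]^k$. Set
\[
w_Q=\Big(\frac{t_l+t_k}2\Big)_{1\le l\le d},\qquad
N_Q=\max_{j\le k}|2t_j-1|,\qquad
\chi_Q=\min\Big\{1,\frac{(1-N_Q)_+}{\eps_n}\Big\}.
\]
For $|v|\le Ar_n$ we have
$\|\Delta_{Q,v}\|_{\cH^1}\le C(1+A)r_n/(\eps_n\ell_n)=C(1+A)\eps^{-1}2^{-\sigma n}$.
This proves (S1).

The collar of $Q$ is the union of $2k$ pieces, on each of which
$N_Q=\pm(2t_j-1)$ for a fixed $j$ and a fixed sign. On such a piece, $u_j$ ranges
over an interval of length at most $\eps_n\ell_n$. On a slice where $u_j$ is
fixed, $\chi_Q$ is constant. The $l$-th coordinate of $F_{Q,v}$ is then of the
form $a_lu_l+bu_k+\text{const}$, with $a_l,b\ge cr_n/\ell_n$. As a function of
the $d$ free variables, $F_{Q,v}$ is affine. Its determinant has modulus
$\prod_la_l$ if $j=k$, and $b\prod_{l\ne j}a_l$ if $j\le d$. The image of
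Lebesgue measure on the slice therefore has density at most $C(\ell_n/r_n)^d$.
Integrating in $u_j$ and summing over the pieces, we get
\[
F_{Q,v}\sharp(\lambda|_{Q\setminus Q^-})
\le C\eps_n\ell_n^{d+1}r_n^{-d}\,\lambda=C\eps_n\lambda .
\]
So (S2) holds for small $\eps$, and Lemma~\ref{lem:rec} proves
Theorem~\ref{thm:cube}(a). \qed

\medskip
For the Gaussian case we need a version that can be glued across cubes.

\begin{lem}\label{lem:bdry}
For all $P\in\cP_{d+1}(\kappa)$ and $\mu\in\cP_d(\kappa)$ there is a
$C$-Lipschitz map $g:[0,1]^d\times[0,1]\to[0,1]^d$ such that $g\sharp P=\mu$, and
$g(x,y)=x$ whenever $x\in\partial[0,1]^d$.
\end{lem}

\begin{proof}
Replace $[0,1]$ by $[-1,1]$ in every coordinate. The construction above, with
$2\kappa$ in place of $\kappa$, produces maps whose boundary values are
$a(x+y\one)$. Here $a\in(0,1/4]$ depends only on $\kappa$.

Let $\tau\in(0,1/2)$. On the frame $\{1-\tau\le|x|_\infty\le1\}$, write
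$x=(1-\tau t)\zeta$ with $t\in[0,1]$ and $|\zeta|_\infty=1$, and define
\[
g(x,y)=(1-t)\zeta+ta(\zeta+y\one)\in[-1,1]^d .
\]
This map is $C/\tau$-Lipschitz and equals $x$ for $t=0$. Fix $y$ and a face, say
$\zeta_1=1$. The first coordinate of $g$ is affine in $t$ alone, with slope of
modulus at least $1-2a\ge1/2$. For fixed $t$ and $l\ge2$, the $l$-th coordinate
is affine in $\zeta_l$, with slope at least $a$. So
$(t,\zeta_2,\dots,\zeta_d)\mapsto g$ is injective, with Jacobian of modulus at
least $a^{d-1}/2$. Since $dx\le\tau\,dt\,d\zeta$, the image $\eta$ of the
restriction of $P$ to the frame satisfies $\eta\le C\tau\lambda$.

For small $\tau=\tau(d,\kappa)$, the restriction of $P$ to
$\{|x|_\infty\le1-\tau\}$ and the measure $\mu-\eta$ belong, after rescaling and
normalization, to $\cP_{d+1}(2\kappa)$ and $\cP_d(2\kappa)$. Before normalization
they have the same mass. Let $\tilde g$ be the map that the construction above
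gives for this pair, and set $g(x,y)=\tilde g(x/(1-\tau),y)$ for
$|x|_\infty\le1-\tau$. The two definitions of $g$ agree when $t=1$.
\end{proof}

\subsection{Sums of Jacobians and proof of Theorem~\ref{thm:cube}(b)}
\label{ssec:jac}

The next lemma is close to results of \citet{dkk} and \citet{takac}. We include a
short proof of the form we need. It uses the checkerboard and maximal stretching
argument of \citet{bk} and \citet{mcmullen}.

\begin{lem}\label{lem:jac}
Let $d\ge2$ and $\delta\in(0,1)$. There is a measurable
$\rho_0:[0,1]^d\to[1-\delta,1+\delta]$ that is not, on any subcube, almost
everywhere equal to a finite sum $\sum_i\det D\pi_i$ with Lipschitz $\R^d$-valued
maps $\pi_i$.
\end{lem}

\begin{proof}
Let $X$ be the set of measurable functions $[0,1]^d\to[1-\delta,1+\delta]$. It is
complete for the $L^1$ distance. Fix a closed rational cube $T\subset[0,1]^d$
and an integer $N$; constants may now depend on $N$. For
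$\pi=(\pi_1,\dots,\pi_N):T\to\R^{dN}$, put $J\pi=\sum_i\det D\pi_i$. We say that
$\pi$ \emph{represents} $f\in X$ if it is $N$-Lipschitz and $J\pi=f$ almost
everywhere on $T$. By Baire's theorem, it suffices to show that the set $Y$ of
representable functions is closed and has empty interior.

The Jacobian is a divergence. Exchanging one coordinate function at a time and
applying Stokes' formula, we get, for $N$-Lipschitz maps $\pi,\pi'$ on a cube $S$
of side $h$,
\begin{equation}\label{eq:stokes}
\Big|\int_S(J\pi-J\pi')\Big|\le Ch^{d-1}\sup_S|\pi-\pi'| .
\end{equation}
Suppose that $\pi^n$ represents $f_n$ and that $f_n\to f$. After adding
constants, a subsequence of $(\pi^n)$ converges uniformly, and by
\eqref{eq:stokes} its limit represents $f$. Hence $Y$ is closed. For the same
reason, the minimum $\Lambda(f)$ of $\|\partial_1\pi\|_\infty$ over the maps
representing $f\in Y$ is attained.

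Suppose that $Y$ contains a nonempty open set $O$. Let
$\Lambda_*=\sup_O\Lambda\le N$, let $\eta>0$, and choose $f\in O$ with
$\Lambda(f)^2>\Lambda_*^2-\eta$. Since $d\ge2$, there are segments $I_1,I_2,\dots$
in the interior of $T$, parallel to $e_1$ and lying on distinct lines, that are
dense among all segments of $T$ parallel to $e_1$. A \emph{rod} around $I_j$ is a
row of an even number of congruent cubes with axis $I_j$. For each $n$, choose
disjoint rods in $T$ around $I_1,\dots,I_n$, with thickness and total volume at
most $1/n$. Let $f_n$ be alternately $1+\delta$ and $1-\delta$ on the cubes of
each rod, and equal to $f$ elsewhere. Then $f_n\to f$. So, for large $n$, $f_n$
is represented by some $\pi^n$ with $\|\partial_1\pi^n\|_\infty\le\Lambda_*$. Along
a subsequence, $\pi^n$ converges uniformly to a map $\pi$ representing $f$.

Since $\|\partial_1\pi\|_\infty\ge\Lambda(f)$, the difference quotient $v$ of $\pi$
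along some $I_j$ satisfies $|v|^2>\Lambda_*^2-2\eta$. The mean $v_n$ of
$\partial_1\pi^n$ over the rod around $I_j$ tends to $v$. For large $n$, the mean
of $|\partial_1\pi^n-v_n|^2$ over this rod is therefore at most
$\Lambda_*^2-|v_n|^2\le3\eta$. The same bound holds on the union of some pair of
consecutive cubes $S$ and $S+he_1$. Consider
\[
\psi(x)=\pi^n(x+he_1)-hv_n-\pi^n(x)
=\int_0^h\big(\partial_1\pi^n(x+te_1)-v_n\big)\,dt .
\]
The mean of $|\psi|$ over $S$ is at most $2h\sqrt{3\eta}$, and $\psi$ is
$2N$-Lipschitz. For $\eta\le1$, it follows that
$\sup_S|\psi|\le Ch\eta^{1/(2d+2)}$. Applying \eqref{eq:stokes} to $\pi^n$ and
$\pi^n(\cdot+he_1)-hv_n$ gives $2\delta h^d\le Ch^d\eta^{1/(2d+2)}$. This is false
for small $\eta$.
\end{proof}

A Lipschitz map is called \emph{regular} if, for some $K$, the preimage of every
ball of radius $r$ is covered by $K$ balls of radius $Kr$. Its fibers then have
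at most $K$ points. We use the following result of \citet[Theorem~2.10]{dkk},
which also follows from \citet{bonk}: \emph{if $U\subset\R^d$ is open and
$H:\overline U\to\R^d$ is regular, then $H$ is bi-Lipschitz on each set of a
family of relatively open sets whose union is dense in $\overline U$.}

\begin{prop}\label{prop:sheets}
Let $\rho_0$ be given by Lemma~\ref{lem:jac}. Let $S\subset\R^d$ be a closed cube,
let $H_1,\dots,H_m:S\to\R^d$ be Lipschitz and let $c_1,\dots,c_m\ge0$. Then the
measures $\rho_0\lambda$ and $\sum_ic_i\,H_i\sharp(\lambda|_S)$ do not coincide on
any nonempty open set $T_0\subset(0,1)^d$.
\end{prop}

\begin{proof}
Suppose that they do, and discard the terms with $c_i=0$. Constants may depend on
all the data. Let $T_1$ be an open cube with $\overline{T_1}\subset T_0$. Put
$H=H_1$ and $U=H^{-1}(T_1)\cap\operatorname{int}S$. We claim that on some open
cube $T_2\subset T_1$, the density of $H\sharp(\lambda|_S)$ is a finite sum of
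Jacobians of Lipschitz maps. This is trivial if $U$ is empty, so assume that it
is not.

We first check that $H$ is regular on $\overline U$. Take a maximal $r$-separated
subset of $\overline U\cap H^{-1}(B(x,r))$, with $r$ small. The sets
$S\cap B(u,r/2)$ around its points are disjoint, have volume at least $cr^d$, and
are mapped into $B(x,Cr)\cap T_0$. As $H\sharp(\lambda|_S)\le C\lambda$ on $T_0$,
there are at most $C$ of them. Larger radii cause no difficulty, because $U$ is
bounded.

So the set $O$ of points of $U$ near which $H$ is bi-Lipschitz is open and dense
in $U$. Choose $y\in T_1$ with the largest possible number $N$ of preimages in
$O$. By invariance of domain, there are an open cube $T_2\subset T_1$ containing
$y$ and disjoint open sets $W_1,\dots,W_N\subset O$, each mapped onto $T_2$ in a
bi-Lipschitz way. Let $\pi_j:T_2\to W_j$ be the inverse maps.

The sets $W_j$ cover $U\cap H^{-1}(T_2)$. Indeed, let $u$ be a point of this set
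outside all the $W_j$. By continuity of $\pi_j$, it is also outside all the
$\overline{W_j}$. A nearby point of $O$ would then give a point of $T_2$ with
$N+1$ preimages in $O$, which is impossible. Thus $H\sharp(\lambda|_S)$ has
density $\sum_j|\det D\pi_j|$ on $T_2$. The Jacobian of a bi-Lipschitz map on a
connected open set has almost everywhere the sign of its degree. Changing the sign
of one coordinate of $\pi_j$ if necessary, we obtain the claim.

Repeat the argument for $H_2$ inside $T_2$, and so on. Each factor $c_i$ can be
absorbed into one coordinate of the corresponding maps. On the last cube,
$\rho_0$ is a finite sum of Jacobians, contrary to Lemma~\ref{lem:jac}.
\end{proof}

To prove Theorem~\ref{thm:cube}(b), choose $\delta$ with
$(1+\delta)/(1-\delta)\le\kappa$, let $P^*$ be proportional to $\rho_0\lambda$, and
apply the proposition with $m=1$. \qed

\subsection{Proof of Theorem~\ref{thm:neg}}

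\paragraph{Step 1: The perturbation.}
Take $\delta$ with $(1+\delta)/(1-\delta)\le\kappa$, and $\rho_0$ from
Lemma~\ref{lem:jac}. For $n\ge1$, choose smooth functions
$\rho_n:[0,1]^d\to[1-\delta,1+\delta]$, equal to $1$ near the boundary, that
converge to $\rho_0$ in $L^1$. Put $R_n=2^n$ and $h_n=4^{-n}$, and tile the cube
$[R_n,2R_n]^d$ by cubes of side $h_n$. Let $\rho$ be a rescaled copy of $\rho_n$
on each of these tiles, for every $n$, and let $\rho=1$ elsewhere. Define
$e^{-V}=\rho/Z$, where $Z=\int\rho\,d\gamma_d$. Then $V$ is smooth and
Assumption~A holds.

Suppose that $g\sharp\gamma_d=e^{-V}\gamma_d$ for an $L$-Lipschitz map $g$, with
$L\ge1$. Constants may now depend on $L$.

\paragraph{Step 2: A tile with a small preimage.}
Let $D_n$ be the centered ball of radius $3\sqrt dR_n$. The $(R_n/h_n)^d$ open
tiles of $[R_n,2R_n]^d$ have disjoint preimages, and $|2D_n|\le CR_n^d$. So one of
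them, $B_n=x_n+h_n(0,1)^d$, satisfies
\begin{equation}\label{eq:pigeon}
|g^{-1}(B_n)\cap2D_n|\le Ch_n^d .
\end{equation}
Moreover, $\varphi(x_n)\ge ce^{-2dR_n^2}$ and
$\gamma_d(\R^d\setminus D_n)\le Ce^{-4dR_n^2}$, whence
\begin{equation}\label{eq:tail}
\frac{\gamma_d(\R^d\setminus D_n)}{h_n^d\,\varphi(x_n)}\longrightarrow0 .
\end{equation}
Rescale by setting
\[
G_n(u)=\frac{g(h_nu)-x_n}{h_n},\qquad
\omega_n(u)=\frac{\varphi(h_nu)}{\varphi(x_n)},\qquad D_n'=D_n/h_n .
\]
The maps $G_n$ are $L$-Lipschitz. On $(0,1)^d$, the measure
$G_n\sharp(\omega_n\lambda)$ has density
$Z^{-1}\rho_n(x)\varphi(x_n+h_nx)/\varphi(x_n)$. Since $h_nR_n\to0$, this density
converges to $\rho_0/Z$ in $L^1$. For the same reason,
\begin{equation}\label{eq:flat}
\sup_{2D_n'}|\nabla\log\omega_n|\le Ch_nR_n\longrightarrow0 .
\end{equation}

\paragraph{Step 3: A limit with finitely many sheets.}
Let $T_0=(1/3,2/3)^d$ and $E_n=G_n^{-1}(T_0)\cap D_n'$. A ball of radius $1/(3L)$
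centered in $E_n$ is contained in $G_n^{-1}((0,1)^d)\cap2D_n'$. By
\eqref{eq:pigeon}, the latter set has volume at most $C$. Hence a maximal
$1$-separated subset of $E_n$ has at most $C$ points.

Pass to a subsequence along which the number of these points is constant and each
of their mutual distances either stays bounded or tends to infinity. Keep one point
from each group of points at bounded distance. We obtain
$u_{n,1},\dots,u_{n,m}\in E_n$ and a fixed cube $S=[-M,M]^d$ such that, for large
$n$, the cubes $u_{n,i}+S$ are disjoint, lie in $2D_n'$ and cover $E_n$.

By \eqref{eq:flat}, $\omega_n/\omega_n(u_{n,i})\to1$ uniformly on $u_{n,i}+S$. The
numbers $\omega_n(u_{n,i})$ are bounded. Indeed, the ball of radius $1/(3L)$ around
$u_{n,i}$ is mapped into $(0,1)^d$, so its $\omega_n\lambda$-measure is bounded.
Along a further subsequence, $\omega_n(u_{n,i})\to c_i\ge0$, and
$G_n(u_{n,i}+\cdot)$ converges uniformly on $S$ to a Lipschitz map $H_i$.

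Let $f$ be continuous with compact support in $T_0$. The function $f\circ G_n$
vanishes on $D_n'$ outside the cubes $u_{n,i}+S$. By \eqref{eq:tail}, the
$\omega_n\lambda$-measure of the complement of $D_n'$ tends to zero. Therefore
\[
\frac1Z\int f\rho_0\,d\lambda=\lim_n\int(f\circ G_n)\,\omega_n\,d\lambda
=\sum_{i=1}^mc_i\int_Sf\circ H_i\,d\lambda .
\]
This contradicts Proposition~\ref{prop:sheets}. \qed

\subsection{Proof of Theorem~\ref{thm:pos}}

Write $\rho=e^{-V}$. For each integer $j\ge0$, tile the shell
$\{j\le|x|_\infty\le j+1\}$ by cubes of side $1/(j+1)$. On each tile, $\log\varphi$
varies by at most $d$. We first give each tile its correct mass, and then
rearrange the mass inside the tiles.

\paragraph{Step 1: A smooth intermediate density.}
Fix a nonzero smooth function $\psi\ge0$ with compact support in $(0,1)^d$, and let
$\psi_B$ be its rescaled copy on the tile $B$. Put
\[
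\bar\rho=\frac1{2\kappa}+\sum_Bc_B\psi_B,
\]
where $c_B$ is determined by $\int_B\bar\rho\,d\gamma_d=\int_B\rho\,d\gamma_d$. Then
$0\le c_B\le C$. So $\bar\rho$ is smooth, $1/(2\kappa)\le\bar\rho\le C$ and
$|\nabla\bar\rho(x)|\le C(1+|x|)$.

\paragraph{Step 2: Transport of $\gamma_d$ onto $\bar\rho\gamma_d$.}
We use the flow method of \citet{moser}. Let $f=1-\bar\rho$. We construct a smooth
vector field $v$ such that
\begin{equation}\label{eq:field}
\dv(\varphi v)=f\varphi,\qquad |v(x)|\le\frac C{1+|x|},\qquad|\nabla v|\le C .
\end{equation}
For $x\ne0$, put
\[
v^\circ(x)=-x\int_1^\infty f(tx)\,e^{-(t^2-1)|x|^2/2}\,t^{d-1}\,dt .
\]
Then
$\dv(\varphi v^\circ)(x)=-\int_1^\infty\partial_t\big(t^d(f\varphi)(tx)\big)\,dt
=(f\varphi)(x)$. For $|x|\ge1$ and $i\in\{0,1\}$ we have
\[
\int_1^\infty t^{d+1}(t^2-1)^i\,e^{-(t^2-1)|x|^2/2}\,dt\le C|x|^{-2-2i}.
\]
With the bounds on $f$ and $\nabla f$, this gives $|v^\circ(x)|\le C/|x|$ and
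$|\nabla v^\circ(x)|\le C$ for $|x|\ge1$.

Let $\zeta$ be a smooth function equal to $0$ for $|x|\le1$ and to $1$ for
$|x|\ge2$. The remainder
\[
q=f\varphi-\dv(\varphi\zeta v^\circ)=(1-\zeta)f\varphi-\varphi\,\nabla\zeta\cdot v^\circ
\]
is supported in $[-2,2]^d$, has integral zero and has $C^1$ norm at most $C$. Fix a
smooth probability density $b$ supported in $[-2,2]$, and set
\[
q_j=b(x_1)\cdots b(x_j)\int q\,dx_1\cdots dx_j,\qquad
z_j=\int_{-\infty}^{x_j}(q_{j-1}-q_j)\,dx_j .
\]
Here $q_0=q$ and $q_d=0$. The field $z=(z_1,\dots,z_d)$ is supported in $[-2,2]^d$,
has $C^1$ norm at most $C$ and satisfies $\dv z=q$. So
$v=\zeta v^\circ+z/\varphi$ satisfies \eqref{eq:field}.

For $t\in[0,1]$, the densities $(1-tf)\varphi$ solve the continuity equation with
velocity $v/(1-tf)$. We have $1-tf\ge1/(2\kappa)$ and $|v||\nabla f|\le C$. So this
velocity is smooth, bounded and $C$-Lipschitz in $x$. Its flow at time one is an
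$e^C$-Lipschitz map $\Theta$ with $\Theta\sharp\gamma_d=\bar\rho\gamma_d$.

\paragraph{Step 3: Transport inside the tiles.}
On a tile $B$, the measures $(\bar\rho\gamma_d|_B)\otimes\cU_1$ and $\rho\gamma_d|_B$
have the same mass. After rescaling $B$ to the unit cube and normalizing, they
belong to $\cP_{d+1}(C)$ and $\cP_d(C)$. Apply Lemma~\ref{lem:bdry} and scale back.
Since $B$ has side at most one, we obtain a $C$-Lipschitz map
$G_B:B\times[0,1]\to B$ that pushes the first measure onto the second, with
$G_B(x,y)=x$ for $x\in\partial B$.

These maps agree on common boundaries and the tiling is locally finite. So they
define a $C$-Lipschitz map $G$ on $\R^d\times[0,1]$ with
$G\sharp(\bar\rho\gamma_d\otimes\cU_1)=\rho\gamma_d$. If $\Phi$ is the standard normal
distribution function, then $g(x,y)=G(\Theta(x),\Phi(y))$ is the required
generator. \qed

\subsection{Proof of Theorem~\ref{thm:smooth}}

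For part (a) we again verify (S1) and (S2). Smooth cutoffs create folds, where an
image density may blow up. We avoid this by taking the maps $w_Q$ random. The bound
we need is a uniform estimate on occupation densities, a classical subject
\citep{gh}. We prove it by a martingale argument in the spirit of \citet{ss}.

\paragraph{Step 1: Random maps and condition (S1).}
Fix $\alpha\in(\beta,k/d)$ and put $\nu=k-\alpha d>0$. Fix $\sigma\in(0,1)$ with
$\beta(\sigma+1/k)<1/d$. Let $m_n$ be the least integer with
$2^{-m_n}\le\eps_n\ell_n$, so that $0\le m_n-m_{n-1}\le3$.

Let $\psi:\R^k\to[0,1]$ be smooth, equal to $1$ on $[0,1]^k$ and supported in
$(-1,2)^k$. Let $\xi_{j,z}$, for $j\ge0$ and $z\in\mathbb Z^k$, be independent random
vectors in $[0,1]^d$ with a common density that is Lipschitz on $\R^d$. Define
\[
W_m(u)=3^{-k}(1-2^{-\alpha})\sum_{j\ge m}2^{-\alpha(j-m)}
\sum_{z\in\mathbb Z^k}\psi(2^ju-z)\,\xi_{j,z}\ \in[0,1]^d .
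\]
For $Q$ of generation $n$, take $w_Q=W_{m_n}$. Take for $\chi_Q$ a smooth
deterministic cutoff whose derivatives of order $i\le\lceil\beta\rceil$ are bounded
by $C2^{im_n}$.

Since $\beta<\alpha$, the $\cH^\beta$ norm of $W_m(2^{-m}\,\cdot)$ is at most $C$ for
every realization. For $|v|\le Ar_n$, the norm of $\Delta_{Q,v}(2^{-m_n}\,\cdot)$ is
thus at most $C(1+A)r_n$. Hence
\[
\|\Delta_{Q,v}\|_{\cH^\beta}\le C(1+A)\,r_n(\eps_n\ell_n)^{-\beta}.
\]
This is summable by the choice of $\sigma$, so (S1) always holds.

\paragraph{Step 2: A martingale of densities.}
Fix a cell $Q$ of generation $n\ge1$. Write $m=m_n$ and $\Gamma=Q\setminus Q^-$, so
that $|\Gamma|\le C\eps_nr_n^d$. For $j\ge m$, put $t_j=r_n2^{-\alpha(j-m)}$, and let
$\mathcal F_j$ be the $\sigma$-field generated by the $\xi_{i,z}$ with $i<j$. We can
write
\[
F_{Q,v}=\chi_Qv+G_j+b_jW_j,
\]
where $G_j$ is $\mathcal F_j$-measurable and does not depend on $v$, and
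\[
b_j=(1-\chi_Q)s_{n-1}2^{-\alpha(j-m_{n-1})}+\chi_Qs_n2^{-\alpha(j-m)}\in[ct_j,Ct_j].
\]
For every $u$, at least one coefficient $\psi(2^ju-z)$ equals $1$. Hence
$b_j(u)W_j(u)$ has a density $q_{j,u}$ that is bounded by $Ct_j^{-d}$, is
$Ct_j^{-d-1}$-Lipschitz and is supported in $B(0,Ct_j)$. Define
\[
M_j(v,x)=\int_\Gamma q_{j,u}\big(x-\chi_Q(u)v-G_j(u)\big)\,du,\qquad
M_j^*=\sup_{v\in[-1,1]^d,\ x\in\R^d}M_j(v,x).
\]
Then $M_m^*\le C\eps_n$. The density $q_{j,u}$ is the convolution of $q_{j+1,u}$ with
the law of $G_{j+1}(u)-G_j(u)$, and this increment is independent of $\mathcal F_j$.
Therefore $\mathbf E[M_{j+1}(v,x)\mid\mathcal F_j]=M_j(v,x)$.

\paragraph{Step 3: Concentration.}
Fix $(v,x)$ and condition on $\mathcal F_j$. Then $M_{j+1}(v,x)$ is a function of
finitely many independent variables $\xi_{j,z}$. Whatever their values, its integrand
vanishes outside the $\mathcal F_j$-measurable set
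\[
E=\{u\in\Gamma:\ |x-\chi_Q(u)v-G_j(u)|\le Ct_j\}.
\]
Integrating $M_j(v,\cdot)$ over a ball of radius $C't_j$ around $x$ shows that
$|E|\le Ct_j^dM_j^*$. Changing one variable $\xi_{j,z}$ changes $M_{j+1}(v,x)$ by at
most $c_z=Ct_j^{-d}\,|E\cap\operatorname{supp}\psi(2^j\cdot-z)|$. Put
$a_j=(\eps_n2^{-\nu(j-m)})^{1/3}$. Since $2^{-mk}\le\eps_nr_n^d$, we have
\[
\max_zc_z\le C2^{-jk}t_j^{-d}\le Ca_j^3,\qquad\sum_zc_z\le CM_j^* .
\]
The inequality of \citet{mcdiarmid} bounds the probability of exceeding the mean by
$a$ by $\exp(-2a^2/\sum_zc_z^2)$. On the event $\{M_j^*\le1\}$, it gives
\[
\mathbf P\big(M_{j+1}(v,x)>M_j(v,x)+a_j\mid\mathcal F_j\big)\le e^{-c/a_j}.
\]

For $v\in[-1,1]^d$, the function $M_{j+1}$ is $Ct_j^{-d-1}$-Lipschitz in $(v,x)$ and
vanishes for $|x|>C$. So $M_{j+1}^*$ exceeds the maximum over a deterministic net of
mesh $ca_jt_j^{d+1}$ by at most $a_j$. Because $a_j^{-3}\ge2^{\sigma n+\nu(j-m)}$, both
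$t_j^{-1}$ and the number $2^n$ of cells are at most $a_j^{-C}$. Take a union bound
over the net and over the cells of generation $n$. The probability that one of these
cells satisfies
\begin{equation}\label{eq:bad}
M_j^*\le1\quad\text{and}\quad M_{j+1}^*>M_j^*+2a_j
\end{equation}
is at most $Ca_j^{-C}e^{-c/a_j}\le Ca_j$. The sum of these bounds over $n\ge1$ and
$j\ge m_n$ is at most $C\eps^{1/3}$.

For small $\eps$, we may thus fix a realization for which \eqref{eq:bad} never occurs.
By induction on $j$, every cell of generation $n$ then satisfies
\[
M_j^*\le C\eps_n+2\sum_{i\ge m}a_i\le C\eps_n^{1/3}\le1\qquad\text{for all }j\ge m.
\]
As $t_j\to0$, the measures $M_j(v,\cdot)\lambda$ converge weakly to
$F_{Q,v}\sharp(\lambda|_\Gamma)$. So (S2) holds with $\delta_n=C\eps_n^{1/3}$, once
$\eps$ is small enough. Lemma~\ref{lem:rec} now proves part (a).

\paragraph{Step 4: The converse.}
The set $\cP_d(\kappa)$ is compact for the Wasserstein distance $\mathsf W_1$. For a
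rational $\beta>k/d$ and an integer $N$, let $\mathcal G$ be the set of measures
$g\sharp\,\cU_k$ with $\|g\|_{\cH^\beta}\le N$. Composing $1$-Lipschitz test functions
with the generators gives
\[
\mathsf W_1(g\sharp\,\cU_k,\,g'\sharp\,\cU_k)\le\|g-g'\|_\infty .
\]
A ball of $\cH^\beta$ on $[0,1]^k$ is compact in the supremum norm, and for $\eta\le1$ it
is covered by $\exp(C\eta^{-k/\beta})$ balls of radius $\eta$ \citep{kt}, with $C$
depending on $N$. So $\mathcal G$ is closed and obeys the same covering bound.

On the other hand, fix a nonzero smooth function $\phi$ with compact support in
$(0,1)^d$, integral zero and $|\phi|\le1-1/\kappa$. For
$I\subset\{0,\dots,J-1\}^d$, the density $\rho_I=1+\sum_{z\in I}\phi(J\cdot-z)$ defines
an element of $\cP_d(\kappa)$. The test function $(\rho_I-\rho_{I'})/J$ is
$C$-Lipschitz, so
\[
\mathsf W_1(\rho_I\lambda,\rho_{I'}\lambda)\ge cJ^{-d-1}\,\#(I\triangle I').
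\]
For $J^d\ge8$, the Varshamov--Gilbert bound \citep[Lemma~2.9]{tsybakov} provides at
least $2^{J^d/8}$ sets whose pairwise symmetric differences have size at least $J^d/8$.
The corresponding measures are $c/J$-separated.

Every nonempty open subset of $\cP_d(\kappa)$ contains a set
$(1-t)\mu+t\cP_d(\kappa)$ with $t>0$. It therefore contains $2^{J^d/8}$ measures that
are $ct/J$-separated, for all large $J$. Since $k/\beta<d$, it cannot be contained in
$\mathcal G$. Thus each of the countably many sets $\mathcal G\cap\cP_d(\kappa)$ is
nowhere dense, and Baire's theorem proves part (b). \qed

\end{document}
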